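\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\title[Symmetric powers and Segre classes]{Product formulas for symmetric powers and Segre classes of the tangent bundle on Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\set}[1]{\mathbf #1}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\gw}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{abstract}
We calculate the Euler characteristic of every symmetric power of the cotangent bundle, twisted by any line bundle, on all hyperk\"ahler manifolds of $K3^{[n]}$-type and of generalised Kummer type. The answer is a coefficient of an explicit theta quotient. It is the counterpart for symmetric powers of the G\"ottsche--Soergel formula for exterior powers.

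A limit of the formula gives the Segre numbers of the tangent bundle in all dimensions, together with the Fujiki constants of all Segre classes. Their generating series is analogous to Lehn's series for tautological bundles, with a modular change of variable in place of an algebraic one. Inserting further Chern classes produces quasimodular forms of level two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S^{[n]}$ be the Hilbert scheme of $n$ points on a smooth projective surface $S$. Ellingsrud, G\"ottsche and Lehn (\cite{EGL}) showed that its Chern numbers are universal polynomials in those of $S$. Boissi\`ere and Nieper-Wi\ss kirchen (\cite{BN}) studied universal formulas for the characteristic classes themselves. They evaluated them on the affine plane, and the total Segre class of the tangent bundle is one of their main examples. Their result concerns only one part of the universal formula and does not give the characteristic numbers for a compact surface.

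For tautological bundles, such numbers are now well understood. Lehn's conjecture on their Segre numbers (\cite{LEH}) was proven by Marian, Oprea, Pandharipande and Voisin (\cite{MOP1,VOI,MOP2}), and higher ranks are treated in~\cite{GM}.

For the tangent bundle the list of closed formulas is short. G\"ottsche and Soergel (\cite{GS}) calculated the Euler characteristics of the exterior powers. This was extended to the elliptic genus in~\cite{BL} and to twists by line bundles in~\cite{GOE}. The top Chern character is evaluated in~\cite{OSV}. Integrals against the total Chern class are quasimodular when the canonical class of $S$ is numerically trivial (\cite{ACCX,WZ}).

To our knowledge there has been no such formula for symmetric powers or for Segre classes. These are the invariants that measure the positivity of the cotangent bundle. Anella and H\"oring (\cite{AH}) showed that the Segre classes determine the pseudoeffective cone of $\set P(\Omega_X)$ for a very general manifold $X$ of $K3^{[n]}$-type, and they calculated this cone for small $n$.

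In this article we find the formulas for all $n$. Put
$$O_y:=\prod_{k\ge1\text{ odd}}(1-yQ^k)(1-y^{-1}Q^k),\qquad
E_y:=\prod_{k\ge2\text{ even}}(1-yQ^k)(1-y^{-1}Q^k),$$
and let $O_1$, $E_1$ be the values at $y=1$. Let $X$ be of $K3^{[n]}$-type and let $L$ be a line bundle of Beauville--Bogomolov square $2\ell$. Our main result, theorem~\ref{thm:sym}, states that
$$\sum_{j\ge0}\chi(X,L\otimes\Sym^j\Omega_X)\,y^j
=\frac{y^n}{(1-y)^{4n}}\,[Q^n]\,
\frac{O_1^{4n+10+\ell}\,E_1^2}{O_y^{\ell+2}\,E_y^{4n-2}},$$
where $[Q^n]$ denotes the coefficient of $Q^n$. It also gives formulas for the generalised Kummer varieties and for the Hilbert schemes of all surfaces with $K_S^2=0$. At $y=0$ one recovers the Riemann--Roch polynomials. The limit $y\to1$ gives all Fujiki constants of the Segre classes (theorem~\ref{thm:segre}), and in particular
$$\int_{K3^{[n]}}s_{2n}(\Theta)=[Q^n]\prod_{k\ge1}\frac{(1-Q^k)^{8n+16}}{(1-Q^{2k})^{16n+8}}.$$
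As applications we obtain the polynomial of Anella and H\"oring in every dimension and the exact growth rate of the Segre numbers. Finally, theorem~\ref{thm:quasi} says that inserting any fixed polynomial in the Chern classes amounts to inserting a quasimodular form of level two.

The proof compares symmetric powers with exterior powers. For any multiplicative class, the universal series can be expressed through a linear equation on an interval and the determinant of this equation. The equations for exterior and symmetric powers are the members $\lambda=1$ and $\lambda=-1$ of a one-parameter family. The solutions for the whole family are differentials with multiplier $\lambda$ on a single elliptic curve. This locates the zeros of the determinant as a function of $\lambda$, and these zeros determine the quotient of its values at $\lambda=\pm1$.

The elliptic curve for $\lambda=1$ is known: see Nekrasov and Okounkov (\cite{NO}), the earlier matrix model of~\cite{KKN}, and~\cite{GN}. The idea of gluing two slits with a multiplier appears in Kostov's work on the six-vertex model (\cite{KOS}).

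The method has limits. It does not determine the universal series attached to $K_S^2$, and it gives no closed formula for products of two total Chern classes. In particular, we do not settle whether all Chern numbers of these manifolds are positive (\cite{NW,OSV}).

The article is organised as follows. The second section fixes notation, and the third reduces the problem to the affine plane. The fourth derives the linear equation from known results on the Gromov--Witten theory of $\set P^1$. The fifth solves the equation and proves the main theorem, and the sixth treats the Segre class. Two formal lemmas are proven in the appendix.

\section{Notation}

\subsection{Multiplicative classes}

Let $R$ be a $\set Q$-algebra and $f\in1+xR[[x]]$. For a complex manifold whose tangent bundle $\Theta$ has Chern roots $x_i$, we set $\gamma:=\prod_if(x_i)$. We write
$$\varphi(x):=\log\bigl(f(x)f(-x)\bigr)=\sum_{k\ge1}\varphi_kx^{2k}.$$
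The total Segre class $s=\sum_is_i=c^{-1}$ belongs to $f=(1+x)^{-1}$. We also use $\Sym_y\Omega:=\sum_jy^j\Sym^j\Omega$ and $\varsigma(x):=e^{x/2}-e^{-x/2}$.

\subsection{Hyperk\"ahler manifolds}

A class $D\in H^2(S)$ induces a class $D_{(n)}\in H^2(S^{[n]})$, pulled back from the symmetric product. For an abelian surface $A$ and $n\ge3$, the generalised Kummer variety $A^{[[n]]}\subset A^{[n]}$ has dimension $2n-2$. We denote the Beauville--Bogomolov form by $q$. On $K3^{[n]}$ and on $A^{[[n]]}$ it satisfies $q(D_{(n)})=D^2$, see~\cite{BEA}.

\subsection{Fourier coefficients}

Let $r$ be a variable. For power series $A(x)$ and $B(x)$ we set
$$A_j:=[w^j]\,A\bigl(r(w+w^{-1})\bigr),\qquad
\langle A,B\rangle:=\sum_{j\ge1}jA_jB_j .$$
Differentiation with respect to $w$ gives
\begin{equation}\label{eq:deriv}
jA_j=r\bigl((A')_{j-1}-(A')_{j+1}\bigr).
\end{equation}
Define an operator $\cK$ by
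$$(\cK A)(x):=-\langle\varphi(x-\cdot),A\rangle .$$
It acts on the sequences $(A_j)_{j\ge1}$ by the matrix $(-j\varphi_{ij})_{i,j\ge1}$, where
$$\varphi_{ij}:=[w^i\tilde w^j]\,\varphi\bigl(r(w+w^{-1})-r(\tilde w+\tilde w^{-1})\bigr)\in r^{i+j}R[[r^2]].$$
Hence $\det(1-\cK)\in R[[r^2]]$ is well-defined. These definitions also make sense when $\varphi$ is not even.

\section{Universal formulas}

Let $Z(t;\eps_1,\eps_2):=\sum_nt^n\int_{(\set C^2)^{[n]}}\gamma$, where the integrals are defined by localisation and $\eps_1,\eps_2$ are the tangent weights of $\set C^2$. For $\eps_1=-\eps_2=\hbar$, the tangent weights at a partition $\nu$ are $\pm\hbar h(\square)$, where $h$ denotes the hook length. Thus
\begin{equation}\label{eq:hook}
Z(-z;\hbar,-\hbar)=\sum_\nu\prod_{\square\in\nu}\frac{z\,e^{\varphi(\hbar h(\square))}}{\hbar^2h(\square)^2}.
\end{equation}
Throughout the article, $z=-t$. The following reduction is standard, and we include a proof to fix the normalisations.

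\begin{proposition}\label{prop:universal}
The logarithm of~\eqref{eq:hook} has the form $\hbar^{-2}F_0+F_1+O(\hbar^2)$. Put $M:=-(z\frac d{dz})^2F_0$. If $D$ is a divisor on $S$ and $K_S^2=K_SD=0$, then
$$\sum_{n\ge0}t^n\int_{S^{[n]}}\gamma\,e^{D_{(n)}}=\exp\Bigl(c_2(S)F_1+\frac{D^2}2M\Bigr).$$
\end{proposition}

\begin{proof}
On a toric surface, the equivariant version of the left hand side is a product over the fixed points $P$. The factor of $P$ is $Z(te^{D|_P};\cdot,\cdot)$, evaluated at the tangent weights of $P$.

Let $Z_n:=[t^n]\log Z$. Taking $S=\set P^1\times\set P^1$, we see that
$$\sum_{\sigma_1,\sigma_2=\pm1}Z_n(\sigma_1\eps_1,\sigma_2\eps_2)\,e^{n(a\sigma_1\eps_1+b\sigma_2\eps_2)}$$
is a power series in $\eps_1,\eps_2$ for all integers $a,b$. Its homogeneous components are polynomials in $a$ and $b$. The coefficients of $1$, $a$, $b$, $ab$ are non-zero multiples of the four parity components of $Z_n$, multiplied by $1$, $\eps_1$, $\eps_2$, $\eps_1\eps_2$ respectively. So $H:=\eps_1\eps_2\log Z$ is a symmetric power series in $\eps_1,\eps_2$.

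This proves the first claim. It also shows that $H\equiv-F_0+\eps_1\eps_2F_1$ modulo $\eps_1+\eps_2$ and terms of degree at least three.

For toric $S$, the logarithm of the left hand side is the integral over $S$ of $H(te^D;\cdot,\cdot)$, evaluated at the Chern roots of $S$. This equals $c_2(S)F_1+\frac12D^2M$ plus multiples of $K_S^2$ and $K_SD$. By~\cite[Theorem~4.2]{EGL}, the logarithm is a universal linear function of $D^2$, $K_SD$, $K_S^2$ and $c_2(S)$ for all surfaces, and the toric ones determine it.
\end{proof}

\begin{corollary}\label{cor:hk}
Let $\alpha\in H^2(X,\set C)$ and $\ell:=q(\alpha)/2$. Then
$$\int_X\gamma\,e^\alpha=\begin{cases}
\Res\limits_{t=0}\ e^{24F_1+\ell M}\,t^{-n}\,d\log t&\text{if $X$ is a deformation of $K3^{[n]}$},\\[2mm]
n\Res\limits_{t=0}\ e^{\ell M}\,t^{-n}\,dM&\text{if $X$ is a deformation of $A^{[[n]]}$}.
\end{cases}$$
\end{corollary}

\begin{proof}
By the Fujiki relations, the left hand side is a polynomial in $q(\alpha)$ that depends only on the deformation type (\cite[1.11]{HUY}). So we may take $\alpha=D_{(n)}$ with $D^2>0$, and the first case follows.

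For the second case we argue as in~\cite{NW}. The translation map $A\times A^{[[n]]}\to A^{[n]}$ is \'etale of degree $n^4$ and pulls $D_{(n)}$ back to $nD+\alpha$. Hence $n^4[t^n]e^{\ell M}=n^2\ell\int_X\gamma e^\alpha$. It remains to note that $n[t^n]e^{\ell M}=\ell\Res e^{\ell M}t^{-n}dM$.
\end{proof}

\section{The Hilbert scheme of the affine plane}

\subsection{Results on the projective line}

Let $\omega$ be the point class of $\set P^1$. For $V=\sum_ka_kx^k/k!$ we write $\tau(V):=\sum_ka_k\tau_k(\omega)$. Let
$$\cF_g(V):=\sum_dz^d\langle\exp\tau(V)\rangle_{g,d}$$
be the stationary Gromov--Witten potential of genus $g$.

To a partition $\nu$ we attach the linear form $\rho_\nu$ on polynomials in $x$ given by
$$\rho_\nu(e^{\xi x})=\hbar\xi\,e_\nu(\hbar\xi),\qquad e_\nu(\xi):=\sum_{i\ge1}e^{\xi(\nu_i-i+1/2)}.$$
Here $e_\nu$ is regarded as a rational function of $e^{\xi/2}$. We have $\rho_\nu(1)=1$ and $\rho_\nu(x)=0$. The theorem of Okounkov and Pandharipande (\cite{OP}) states that
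\begin{equation}\label{eq:op}
\exp\sum_{g\ge0}\hbar^{2g-2}\cF_g(V)=\sum_\nu\Bigl(\prod_{\square\in\nu}\frac z{\hbar^2h(\square)^2}\Bigr)
\exp\Bigl(\hbar^{-2}\sum_ka_k\frac{\rho_\nu(x^{k+2})}{(k+2)!}\Bigr).
\end{equation}

We also need the description of genus zero and one by the constitutive relations (\cite{DW,DZ}). Add a variable $a_*$ for the insertion $\tau_0(1)$, and denote the derivatives of the genus zero potential by double brackets. Put $u:=\gw{1,1}$, $v:=\gw{1,\omega}$ and $r^2:=ze^u$. For the moment, Fourier coefficients refer to the substitution $x=v+r(w+w^{-1})$. Then
\begin{gather}
\gw{\tau(A'),1}=A_0-A(0),\qquad\gw{\tau(A'),\tau(B')}=\langle A,B\rangle,\label{eq:two}\\
24\cF_1=\log\det\frac{\partial(u,v)}{\partial(a_0,a_*)}-u.\label{eq:one}
\end{gather}
The first formula in~\eqref{eq:two} and the case $B=x$ of the second are the $J$-function of $\set P^1$. The general case follows by induction from the standard relation
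$$\gw{\tau_{k+1},\tau_l}+\gw{\tau_k,\tau_{l+1}}=\gw{\tau_k,1}\gw{\omega,\tau_l}+\gw{\tau_k,\omega}\gw{1,\tau_l},$$
where $\tau_k=\tau_k(\omega)$. Indeed,~\eqref{eq:deriv} gives $\langle\int A,B\rangle+\langle A,\int B\rangle=r(A_0B_1+A_1B_0)$.

Combining~\eqref{eq:two} with the string equation yields $u=V_0$ and $v=a_*+rV_1$. At $a_*=0$ it also yields
\begin{equation}\label{eq:rho}
\rho(A):=A(0)+\gw{\tau(A'')}=A_0-\langle A,V\rangle .
\end{equation}
The equations for $u$ and $v$ show that the determinant in~\eqref{eq:one} is the inverse of $(1-r(V')_1)^2-r^2(V')_0^2$. If $V$ is even and $a_*=0$, then $v=0$ and $(V')_0=0$. In this case
\begin{equation}\label{eq:even}
z=r^2e^{-V_0},\qquad e^{24\cF_1}=\frac z{r^2}\,\bigl(1-r(V')_1\bigr)^{-2}.
\end{equation}

\subsection{A linear equation}

Since $\cK$ raises the order in $r$, there are unique $V,U\in R[[r,x]]$ with
\begin{equation}\label{eq:linear}
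V=\varphi(x-\cdot)_0+\cK V,\qquad U=x+\cK U.
\end{equation}

\begin{proposition}\label{prop:general}
For every multiplicative class we have, after the change of variable $z=r^2e^{-V_0}$,
$$M=-\langle x,U\rangle,\qquad
e^{24F_1}=\frac z{r^2}\cdot\frac{d\log r^2}{d\log z}\cdot\det(1-\cK)^{-12}.$$
\end{proposition}

\begin{proof}
Each coefficient in these identities is a polynomial in the $\varphi_k$, so we may treat the $\varphi_k$ as formal variables. Hook lengths satisfy
$$\sum_{\square\in\nu}\bigl(e^{\xi h(\square)}+e^{-\xi h(\square)}\bigr)=-e_\nu(\xi)e_\nu(-\xi)-\varsigma(\xi)^{-2},$$
see~\cite[Theorem~13.5]{CMZ}. Let $\Psi''=\varphi$ with $\Psi(0)=\Psi'(0)=0$. Comparing coefficients of $\xi$ gives
$$\sum_{\square\in\nu}\varphi(\hbar h(\square))=\hbar^{-2}\cQ(\rho_\nu)+O(\hbar^2),\qquad
\cQ(\rho):=\tfrac12(\rho\otimes\rho)\bigl(\Psi(x-\tilde x)\bigr),$$
where the error term does not depend on $\nu$.

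So, up to a factor $1+O(\hbar^2)$, the sum~\eqref{eq:hook} arises from~\eqref{eq:op} by the operation of lemma~\ref{lem:gauss} in the appendix. The stationary point in that lemma is given by~\eqref{eq:rho} and $V(x)=\rho(\varphi(x-\cdot))$. Solving these equations by iteration shows that $V$ is even. Hence $V$ satisfies~\eqref{eq:linear}, and~\eqref{eq:even} applies.

By~\eqref{eq:two}, a variation $B'$ of $V$ changes $\rho(A)$ by $\langle A',B\rangle$. It therefore changes $\rho(\varphi(x-\cdot))$ by $(\cK B)'$. Thus the operator $\cQ''\cF_0''$ of lemma~\ref{lem:gauss} is conjugate to $\cK$ acting on power series modulo constants, and
$$F_1=\cF_1(V)-\tfrac12\log\det(1-\cK).$$

The series $\cF_0$ depends on $z$ and $a_0$ only through $ze^{a_0}$. By stationarity, $z\frac d{dz}F_0=\gw\omega$. A second differentiation amounts to the variation $B'$ with $B'=1+(\cK B)'$, that is, $B'=U'$. This gives $(z\frac d{dz})^2F_0=\langle x,U\rangle$.

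It remains to prove that $d\log z/d\log r^2=(1-r(V')_1)^2$. Write $\rho(A)=\sum_{j\ge0}\rho_jA_j$ with $\rho_0=1$ and $\rho_j=-jV_j$. Then $V_i=\sum_{j\ge0}\varphi_{ij}\rho_j$ for all $i\ge0$. Consequently $V_0$ is the stationary value, with respect to $\rho_1,\rho_2,\dots$, of
\begin{equation}\label{eq:energy}
\sum_{i,j\ge0}\varphi_{ij}\rho_i\rho_j+\sum_{j\ge1}\rho_j^2/j.
\end{equation}
It follows that $r\,dV_0/dr=(\rho\otimes\rho)((x-\tilde x)\varphi'(x-\tilde x))=2\rho(xV')$. Put $b_j:=r(V')_j$, which vanishes for even $j$. By~\eqref{eq:deriv},
$$\rho(xV')=2b_1-\sum_{j\ge1}(b_{j-1}-b_{j+1})(b_{j-1}+b_{j+1})=2b_1-b_1^2.$$
Therefore $d\log z/d\log r^2=1-\rho(xV')=(1-b_1)^2$.
\end{proof}

\section{Symmetric and exterior powers}

For $k=\pm1$, let $\gamma_k$ be the multiplicative class of
$$f(x)=\frac x{1-e^{-x}}\Bigl(\frac{1-ye^{-x}}{1-y}\Bigr)^k.$$
By the Riemann--Roch theorem, $(1-y)^{k\dim X}\int_X\gamma_k\,\ch(L)$ equals $\chi(L\otimes\Lambda_{-y}\Omega)$ for $k=1$ and $\chi(L\otimes\Sym_y\Omega)$ for $k=-1$. These are rational functions of $y$, so we may fix a real number $y=e^m>1$. We put $a:=e^{m/2}$ and $\mu:=a-a^{-1}$.

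For $\lambda\in\set C^*$ set
$$\varphi^\lambda(x):=-2\log\frac{\varsigma(x)}x+\lambda\log\frac{\varsigma(m-x)}\mu+\lambda^{-1}\log\frac{\varsigma(m+x)}\mu,$$
and let $\cK(\lambda)$ be the corresponding operator. The series $\varphi$ of $\gamma_k$ is the member $\lambda=k$ of this family.

By Cauchy's estimates, the $(i,j)$-entry of $\cK(\lambda)$ is bounded by $\max(|\lambda|,|\lambda|^{-1})(C|r|)^{i+j}$ for a constant $C$ and small $r$. So $\cK(\lambda)$ is of trace class on square-summable sequences. For $\lambda=\pm1$ and small $r$ its norm is less than one, and the formal solutions of~\eqref{eq:linear} converge.

\subsection{The slit}

Let $Q>0$ be small and $p:=Q^{1/2}$. From now on $u$ is a coordinate on $\set C^*$. Define
$$\vartheta(u):=\prod_{i\ge0}(1-pQ^iu)(1-pQ^iu^{-1}),\qquad\cX(u):=\frac{\vartheta(u/a)}{\vartheta(ua)}.$$
Then $\cX(Qu)=y\cX(u)$. In the annulus $Q<|u|<1$, the function $\cX$ has one zero, at $pa$, and one pole, at $p/a$. Near the unit circle it has the logarithm
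\begin{equation}\label{eq:J}
J(u):=\sum_{j\ge1}\frac{a^j-a^{-j}}j\,\frac{p^j}{1-Q^j}\,(u^j-u^{-j}).
\end{equation}

On the unit circle, $J$ is purely imaginary and is a small perturbation of $\mu p(u-u^{-1})$. Hence it maps the circle two-to-one onto a vertical segment $I=[-2r,2r]$, with critical points only over the end points. This defines $r$. Since $J$ is invariant under $(p,u)\mapsto(-p,-u)$, the function $r^2=-\mu^2Q+O(Q^2)$ is holomorphic in $Q$. We use $Q$ in place of $r^2$ as the coordinate, for all $\lambda$ at once.

Let $\eta$ be a meromorphic differential on $\set C^*$ with $\eta(Qu)=\lambda\eta(u)$. Assume that its poles are simple and lie among the zeros and poles of $\cX$. Put
$$\beta:=\tfrac12\Bigl(\Res_{u=pa}\eta-\Res_{u=p/a}\eta\Bigr),\qquad
\rho^\eta(A):=\frac1{2\pi i}\oint_{|u|=1}A(J(u))\,\eta.$$
Then $\rho^\eta$ is a finite complex measure on $I$. We can therefore write $\rho^\eta(A)=\sum_{j\ge0}\rho_jA_j$ for $A$ holomorphic near $I$, with bounded $\rho_j$.

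\begin{lemma}\label{lem:slit}
The sequence $T_j:=-\rho_j/j$, $j\ge1$, satisfies
$$T_i=\rho_0\,\varphi^\lambda_{i0}+(\cK(\lambda)T)_i+(1-\lambda^{-1})\beta\,r\,\delta_{i1}\qquad(i\ge1).$$
If $\beta=0$ and $\eta\ne0$, then $\rho^\eta\ne0$.
\end{lemma}

\begin{proof}
The function $\cX$ maps the two boundary circles of $Q<|u|<1$ into the arcs $e^I$ and $ye^I$. If $e^x$ lies on neither arc, both image curves have winding number zero around it. As $\cX$ has one pole in the annulus, the equation $\cX(u)=e^x$ then has exactly one solution $u(x)$ there. Consider
$$W(x):=\rho^\eta\Bigl(\frac{\varsigma'}\varsigma(x-\cdot)\Bigr)
=\frac1{2\pi i}\oint_{|u|=1}\frac12\,\frac{e^x+\cX(u)}{e^x-\cX(u)}\,\eta.$$
The same integral over $|u|=Q$ equals $\lambda W(x-m)$. The residue theorem gives
\begin{equation}\label{eq:residue}
W(x)-\lambda W(x-m)=\beta-\frac\eta{dJ}(u(x)).
\end{equation}
This proves the last claim.

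Let $x$ be an interior point of $I$, and let $u_0$ be one of its two preimages on the unit circle. Near $u_0$ the map $J$ is biholomorphic. It sends the inside of the circle to one side of $I$, which we label $+$, and the outside to the other side, which we label $-$. So $u(\tilde x)\to u_0$ when $\tilde x\to x$ from the first side, and $u(\tilde x+m)\to Qu_0$ when $\tilde x\to x$ from the second. From~\eqref{eq:residue} we get
\begin{align*}
W_+(x)-\lambda W(x-m)&=\beta-\tfrac\eta{dJ}(u_0),\\
W(x+m)-\lambda W_-(x)&=\beta-\lambda\tfrac\eta{dJ}(u_0).
\end{align*}
Eliminating $\eta$ gives
$$W_+(x)+W_-(x)-\lambda W(x-m)-\lambda^{-1}W(x+m)=(1-\lambda^{-1})\beta.$$
By the Plemelj formula, this is the derivative along $I$ of the identity
\begin{equation}\label{eq:potential}
2\rho^\eta(\log|x-\cdot|)=\rho^\eta\bigl(\varphi^\lambda(x-\cdot)\bigr)+(1-\lambda^{-1})\beta x+\mathrm{const}.
\end{equation}
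For $x=r(w+w^{-1})$ and $|w|=1$, the left hand side has the Fourier series
$$\rho_0\log|r|^2+\sum_{j\ge1}T_j(w^j+w^{-j}).$$
The lemma follows by comparing Fourier coefficients.
\end{proof}

\subsection{The determinant}

\begin{proposition}\label{prop:det}
There is a series $d_*(Q)$, independent of $\lambda$, such that
$$\det(1-\cK(\lambda))=d_*(Q)\prod_{n\ge1}(1-\lambda Q^n)(1-\lambda^{-1}Q^n).$$
In particular, $\det(1-\cK(1))/\det(1-\cK(-1))=O_1^2E_1$.
\end{proposition}

\begin{proof}
Expand the determinant into principal minors and write it as $d(\lambda)=\sum_{j\in\set Z}d_j(Q)\lambda^j$. Only minors of size at least $|j|$ contribute to $d_j$. The bound on the entries shows that the $d_j$ are holomorphic in a common disc around $Q=0$. It also shows that $|d_j|\le(C'|Q|)^{|j|(|j|+1)/2}$ there for $j\ne0$ and a constant $C'$.

Let $n\ne0$ be an integer. We apply lemma~\ref{lem:slit} to $\eta=u^{n-1}du$ and $\lambda=Q^n$. Here $\rho_0=\beta=0$, so $T$ is a non-zero square-summable vector in the kernel of $1-\cK(Q^n)$. Thus $\sum_jd_j(Q)Q^{nj}=0$ for small $Q>0$. By the estimate, this identity also holds in $\set C(\!(Q)\!)$. Now lemma~\ref{lem:zeros} in the appendix gives the product formula.

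The last claim follows from Euler's identity $\prod_n(1+Q^n)^{-2}=O_1$.
\end{proof}

\subsection{The change of variable}

Put $\Pi_y:=(E_y/O_1)^4$.

\begin{proposition}\label{prop:solution}
For $\gamma_1$ we have $t=\mu^2Q$. For $\gamma_{-1}$ we have
$$t=\mu^2Q\,\Pi_y,\qquad M=\sum_{j\ge1}\frac{(a^j-a^{-j})^2}j\,\frac{Q^j}{1-Q^{2j}}=\log\frac{O_1}{O_y}.$$
\end{proposition}

\begin{proof}
Consider the meromorphic function
$$g(u):=\frac12+\sum_{i\ge0}(-1)^i\Bigl(\frac{pQ^iu}{1-pQ^iu}+\frac{pQ^iu^{-1}}{1-pQ^iu^{-1}}\Bigr).$$
Telescoping gives $g(Qu)=-g(u)$. The differential $g\,du/u$ has residue $1$ at $u=p$. For $p<|u|<p^{-1}$ we have $g(u)=\sum_{j\in\set Z}u^j/(p^j+p^{-j})$. Set
$$\eta_\pm:=\bigl(g(u/a)\pm g(ua)\bigr)\frac{du}u.$$

We first calculate $M$ for $\gamma_{-1}$. The differential $\eta_-$ has $\lambda=-1$, $\rho_0=0$ and $\beta=1$. By lemma~\ref{lem:slit} and~\eqref{eq:linear}, its sequence is $T_j=2U_j$. Hence $M=-\langle x,U\rangle=\frac12\rho^{\eta_-}(x)$. On the unit circle,
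$$\eta_-=-\sum_{j\ge1}(a^j-a^{-j})\frac{p^j}{1+Q^j}(u^j-u^{-j})\frac{du}u.$$
Multiplying by~\eqref{eq:J} and taking the constant term gives the formula for $M$.

We now calculate $t$. Take $\eta=du/u$ if $k=1$ and $\eta=\eta_+$ if $k=-1$. In both cases $\lambda=k$, $\rho_0=1$, $\beta=0$ and $\rho^\eta(x)=0$. By lemma~\ref{lem:slit}, $\rho^\eta$ is the form $\rho$ in the proof of proposition~\ref{prop:general}. So the constant in~\eqref{eq:potential} is $\log|r|^2-V_0=\log t$.

The function $Y(x):=\exp\rho^\eta(\log\varsigma(x-\cdot))$ is single-valued outside $I+2\pi i\set Z$, because $\rho_0=1$. It is asymptotic to $e^{x/2}$ for $\operatorname{Re}x\to+\infty$. On the vertical segment $I$ we have
$$Y_+(x)Y_-(x)=-\exp\bigl(2\rho^\eta(\log|\varsigma(x-\cdot)|)\bigr).$$
Therefore~\eqref{eq:potential} becomes
\begin{equation}\label{eq:Y}
Y_+(x)Y_-(x)=t\,\bigl(\mu^{-2}\,Y(x+m)Y(x-m)\bigr)^k.
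\end{equation}

Write $\eta=d\log\Phi$. Here $\Phi=u$ for $k=1$, and
$$\Phi(u)=u\prod_{i\ge0}\ \prod_{b=a^{\pm1}}\Bigl(\frac{1-pQ^ibu^{-1}}{1-pQ^ibu}\Bigr)^{(-1)^i}\qquad\text{for $k=-1$}.$$
Integrating~\eqref{eq:residue} gives $Y(x)Y(x-m)^{-k}=\kappa/\Phi(u(x))$ with a constant $\kappa$. The two limits taken in the proof of lemma~\ref{lem:slit} now give
$$Y_+(x)Y(x-m)^{-k}=\frac\kappa{\Phi(u_0)},\qquad Y(x+m)Y_-(x)^{-k}=\frac\kappa{\Phi(Qu_0)}.$$

For $k=1$ we divide these equations, and~\eqref{eq:Y} yields $t=\mu^2Q$.

For $k=-1$ we multiply them. The product $\Phi(u)\Phi(Qu)$ is constant, and at $u=p^{-1}$ it equals $1$ because $\Phi(u^{-1})=\Phi(u)^{-1}$. Hence $t\mu^2=\kappa^2$. Letting $\operatorname{Re}x\to+\infty$ shows that $\kappa=\lim_{u\to p/a}\Phi(u)\cX(u)/a$. For $u\to p/a$ we read off from the products that
$$\frac{\Phi(u)}{1-p/(au)}\to\frac pa(1-y)\frac{E_1E_y}{O_1O_y},\qquad
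\Bigl(1-\frac p{au}\Bigr)\cX(u)\to(1-y)\frac{E_yO_y}{E_1O_1}.$$
So $\kappa=p\mu^2E_y^2/O_1^2$, and $t=\mu^2Q\Pi_y$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:sym}
In \textup{(1)} and \textup{(2)}, let $L$ be a line bundle on $X$ and put $\ell:=q(c_1(L))/2$.
\begin{enumerate}
\item If $X$ is of $K3^{[n]}$-type, then
$$\chi(X,L\otimes\Sym_y\Omega_X)=\frac{y^n}{(1-y)^{4n}}\,[Q^n]\,
\frac{O_1^{4n+10+\ell}\,E_1^2}{O_y^{\ell+2}\,E_y^{4n-2}}.$$
\item If $X$ is of generalised Kummer type and has dimension $2n-2$, then
$$\chi(X,L\otimes\Sym_y\Omega_X)=\frac{n\,y^n}{(1-y)^{4n-2}}\,[Q^n]\,
\frac{O_1^{4n+\ell}}{O_y^{\ell}\,E_y^{4n}}\;Q\frac d{dQ}\log\frac{O_1}{O_y}.$$
\item If $S$ is a smooth projective surface with $K_S^2=0$, then
$$\sum_{n\ge0}\chi(S^{[n]},\Sym_y\Omega)\Bigl(\frac{(1-y)^4}y\,Q\,\Pi_y\Bigr)^n
=\Biggl(\frac{O_1^{10}E_1^2E_y^2}{O_y^2\,\bigl(1+Q\frac d{dQ}\log\Pi_y\bigr)}\Biggr)^{c_2(S)/24}.$$
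\end{enumerate}
\end{theorem}

\begin{proof}
Denote the series $t$ and $e^{24F_1}$ of $\gamma_k$ by $t_k$ and $\mathcal A_k$, regarded as functions of $Q$. The formula of G\"ottsche and Soergel (\cite{GS}) states that
$$\sum_{n\ge0}\chi(K3^{[n]},\Lambda_{-y}\Omega)\,y^{-n}Q^n=(O_1E_1)^{-10}(O_yE_y)^{-2}.$$
The left hand side is $\mathcal A_1$, since $t_1=\mu^2Q$ and $(1-y)^2=y\mu^2$.

We apply proposition~\ref{prop:general} to both classes at the same value of $r$ and divide. With propositions~\ref{prop:det} and~\ref{prop:solution} this gives
$$\frac{\mathcal A_{-1}}{\mathcal A_1}=\frac{t_{-1}}{t_1}\cdot\frac{d\log t_1}{d\log t_{-1}}\cdot(O_1^2E_1)^{12}.$$
Equivalently,
\begin{equation}\label{eq:form}
\mathcal A_{-1}\,d\log t_{-1}=\Pi_y\,\frac{O_1^{14}E_1^2}{O_y^2E_y^2}\,\frac{dQ}Q.
\end{equation}
Part (3) now follows from proposition~\ref{prop:universal}. For (1) and (2), insert~\eqref{eq:form} and proposition~\ref{prop:solution} into corollary~\ref{cor:hk}, calculate the residues in the coordinate $Q$, and multiply by $(1-y)^{-\dim X}$.
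\end{proof}

\begin{example}
Replace $Q$ by $yQ$ and let $y\to0$. Then (1) and (2) become
$$\chi(L)=\binom{\ell+n+1}n\qquad\text{and}\qquad\chi(L)=n\binom{\ell+n-1}{n-1},$$
which are the formulas of~\cite{EGL} and~\cite{BRN}.
\end{example}

\begin{example}
For $X$ of $K3^{[2]}$-type we find
$$\chi(X,\Sym_y\Omega_X)=\frac{3-66y+630y^2-66y^3+3y^4}{(1-y)^8}=3-42y+210y^2+\dotsb.$$
The first two terms are the known values of $\chi(\mathcal O_X)$ and $\chi(\Omega_X)$.
\end{example}

\section{The Segre class}

\subsection{Segre numbers and Fujiki constants}

Let $G_{2k}(Q):=-\frac{B_{2k}}{4k}+\sum_{n\ge1}\sigma_{2k-1}(n)Q^n$ be the Eisenstein series. Put
$$N:=\sum_{j\ge1}\frac{jQ^j}{1-Q^{2j}}=G_2(Q)-G_2(Q^2),\qquad
\Pi:=\Pi_1=\prod_{k\ge1}\frac{(1-Q^{2k})^{16}}{(1-Q^k)^8}.$$
The series $Q\Pi$ is a modular form of weight four for $\Gamma_0(2)$.

\begin{theorem}\label{thm:segre}
Let $\alpha\in H^2(X,\set C)$ and $\ell:=q(\alpha)/2$. Then
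$$\int_Xs(\Theta_X)\,e^\alpha=\begin{cases}
[Q^n]\ e^{\ell N}\,O_1^{12}\,\Pi^{1-n}&\text{if $X$ is a deformation of $K3^{[n]}$},\\[1mm]
n\,[Q^n]\ e^{\ell N}\,\Pi^{-n}\,Q\frac{dN}{dQ}&\text{if $X$ is a deformation of $A^{[[n]]}$}.
\end{cases}$$
For every smooth projective surface $S$ with $K_S^2=0$, and with $t=Q\Pi$,
$$\sum_{n\ge0}t^n\int_{S^{[n]}}s_{2n}(\Theta)=\Bigl(\frac{O_1^{12}\,\Pi}{8G_2(Q)-32G_2(Q^2)}\Bigr)^{c_2(S)/24}.$$
\end{theorem}

\begin{proof}
Replace the series $f(x)$ of $\gamma_{-1}$ by $f(mx)$. By~\eqref{eq:hook}, this divides the expressions for $t$ and $M$ in terms of $Q$ by $m^2$ and leaves $F_1$ unchanged. For $m\to0$, the product $f(mx)f(-mx)$ tends to $(1-x^2)^{-1}$, which belongs to the Segre class. Proposition~\ref{prop:solution} and~\eqref{eq:form} become
$$t=Q\Pi,\qquad M=N,\qquad e^{24F_1}\,d\log t=O_1^{12}\,\Pi\,\frac{dQ}Q.$$
Since $d\log t/d\log Q=8G_2(Q)-32G_2(Q^2)$, the theorem follows from proposition~\ref{prop:universal} and corollary~\ref{cor:hk}.
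\end{proof}

\begin{example}
The Segre numbers of $K3^{[n]}$ for $n=1,\dots,4$ are $-24$, $504$, $-10560$ and $224280$. Those of $A^{[[3]]}$ and $A^{[[4]]}$ are $648$ and $-17088$. These values agree with the Chern numbers tabulated in~\cite{EGL} and~\cite{NW}.
\end{example}

\begin{corollary}
The number $(-1)^n\int_{K3^{[n]}}s_{2n}(\Theta)$ counts the coloured partitions of $n$ in which even parts have $8n-8$ colours, odd parts have $8n+16$ colours, and no coloured odd part is repeated. It is asymptotic to a positive constant times $n^{-1/2}\varrho^n$, where
$$\varrho=\frac1{\Lambda\,\Pi(-\Lambda)}=23.36\dots$$
and $\Lambda=0.10765\dots$ is Halphen's constant, the root in $(0,1)$ of $\sum_{k\ge0}(2k+1)^2(-\Lambda)^{k(k+1)/2}$.
\end{corollary}

\begin{proof}
Replacing $Q$ by $-Q$ shows that the number is $[Q^n]\,h^{n-1}\prod_{k\text{ odd}}(1+Q^k)^{24}$, where
$$h:=\Pi(-Q)^{-1}=\prod_{k\text{ odd}}(1+Q^k)^8\prod_{k\text{ even}}(1-Q^k)^{-8}.$$
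This gives the first claim.

The series $h$ has positive coefficients, and $Qh'/h$ increases from $0$ to $\infty$ on $(0,1)$. The saddle point estimate for large powers (\cite[Theorem~VIII.8]{FS}) gives the asymptotic formula with $\varrho=h(\Lambda)/\Lambda$, where $\Lambda h'(\Lambda)=h(\Lambda)$. By Gauss's identity $\Pi=(\sum_{k\ge0}Q^{k(k+1)/2})^8$, this is the stated equation for $\Lambda$.
\end{proof}

\begin{corollary}
Let $X$ be of $K3^{[n]}$-type, and let $\zeta$ be the tautological class on $\pi\colon\set P(\Omega_X)\to X$. Then $(\zeta+\pi^*\alpha)^{4n-1}=P_n(q(\alpha))$ with
$$P_n(q)=\sum_{i=0}^n\frac{(4n-1)!}{(4n-1-2i)!\,2^i\,i!}\;q^i\;[Q^n]\,N^iO_1^{12}\,\Pi^{1-n}.$$
If $\alpha$ is nef and big and $q(\alpha)$ is at least the largest real root of $P_n$, then $\zeta+\pi^*\alpha$ is pseudoeffective. For very general $X$ this bound is sharp.
\end{corollary}

\begin{proof}
We have $(\zeta+\pi^*\alpha)^{4n-1}=\sum_i\binom{4n-1}{2i}\int_Xs_{2n-2i}\,\alpha^{2i}$, and theorem~\ref{thm:segre} evaluates each term. The statements on the largest root of this intersection polynomial are the results of Anella and H\"oring (\cite{AH}).
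\end{proof}

\begin{example}
We get $P_1=3q-24$ and $P_2=105q^2-630q+504$. Their largest roots $8$ and $3+\sqrt{21/5}$ are the thresholds found in~\cite{AH}.
\end{example}

\subsection{Further insertions}

Let $\mathrm{QM}$ be the $\set Q$-algebra generated by all $G_{2k}(Q)$ and $G_{2k}(Q^2)$. It consists of quasimodular forms for $\Gamma_0(2)$ and is closed under $Q\frac d{dQ}$.

\begin{theorem}\label{thm:quasi}
For every rational polynomial $\theta$ in the Chern classes there are $\Gamma_\theta,\Gamma'_\theta\in\mathrm{QM}[n,\ell]$ such that, for all $n$ and all $\alpha$,
$$\int_X\theta\,s(\Theta_X)\,e^\alpha=\begin{cases}
[Q^n]\ \Gamma_\theta\,e^{\ell N}\,O_1^{12}\,\Pi^{1-n}&\text{if $X$ is a deformation of $K3^{[n]}$},\\[1mm]
[Q^n]\ \Gamma'_\theta\,e^{\ell N}\,\Pi^{-n}&\text{if $X$ is a deformation of $A^{[[n]]}$}.
\end{cases}$$
\end{theorem}

\begin{proof}
Let $\varphi=-\log(1-x^2)$, and let $\cK$ and $\rho$ belong to it. Adding $\psi=\sum_{k\ge1}\psi_kx^{2k}$ to $\varphi$ multiplies the Segre class by $\exp(\frac12\sum_k(2k)!\,\psi_k\,\ch_{2k})$. As the odd Chern characters of $X$ vanish, it suffices to consider Taylor coefficients in the $\psi_k$.

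We calculate the residues of corollary~\ref{cor:hk} in the coordinate $r^2$, and write $\Delta$ for the change caused by $\psi$ at fixed $r$. By proposition~\ref{prop:general}, the first integrand is multiplied by
$$\exp\bigl((n-1)\Delta V_0+\ell\Delta M-12\Delta\log\det(1-\cK)\bigr).$$
In the second integrand, the factor $\exp(n\Delta V_0+\ell\Delta M)$ appears and $dN$ becomes $d(N+\Delta M)$.

Each monomial of $\psi$ adds to $\cK$ a finite rational combination of operators $x^i\langle x^j,\cdot\rangle$. Expand the determinant, the solution $U$ and the stationary value of~\eqref{eq:energy} in $\psi$. All their Taylor coefficients of positive order are then rational polynomials in
\begin{equation}\label{eq:data}
\rho(x^i)\qquad\text{and}\qquad\langle x^i,(1-\cK)^{-1}x^j\rangle.
\end{equation}
It remains to show that these lie in $\mathrm{QM}$.

In the limit taken in the proof of theorem~\ref{thm:segre}, the function $J/m$ tends to
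$$J_0(u):=\sum_{j\ge1}\frac{p^j}{1-Q^j}(u^j-u^{-j}).$$
This function extends meromorphically to $\set C^*$ and satisfies $J_0(Qu)=J_0(u)+1$. Its only pole in $Q<|u|<1$ is a simple one at $u=p$. There we have
\begin{align*}
J_0(pe^v)&=\frac12-\frac1v+2\sum_{k\ge1}G_{2k}(Q)\frac{v^{2k-1}}{(2k-1)!},\\
g(pe^v)&=\frac1v+2\sum_{k\ge1}\bigl(G_{2k}(Q)-2G_{2k}(Q^2)\bigr)\frac{v^{2k-1}}{(2k-1)!}.
\end{align*}

Let $\eta_j:=\bigl((u\frac d{du})^jg\bigr)\frac{du}u$, and define $\rho^{\eta_j}$ by means of $J_0$. Since $\eta_+$ tends to $2\eta_0$, we have $\rho=2\rho^{\eta_0}$. Given $i$, choose the rational polynomial $P$ with $P(x)+P(x+1)=x^i$. The residue theorem on the annulus gives
$$\rho^{\eta_j}(x^i)=\Res_{u=p}P(J_0)\,\eta_j\in\mathrm{QM}.$$
This settles the first quantity in~\eqref{eq:data}.

For $j\ge1$ we repeat the proof of lemma~\ref{lem:slit} with $\eta=\eta_j$ and $\lambda=-1$. We use $J_0$ in place of $J$, the kernel $1/x$ in place of $\varsigma'/\varsigma$, and the shift $1$ in place of $m$. The only other change is that $\beta$ in~\eqref{eq:residue} is replaced by
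$$\beta_j(x):=\Res_{u=p}\frac{\eta_j}{x-J_0}\in\mathrm{QM}[x].$$
This polynomial has degree $j-1$ and leading coefficient $-j!$. Let $B^{(j)}$ be a primitive of $\beta_j(x)+\beta_j(x+1)$. As $\rho^{\eta_j}(1)=0$, the proof shows that the sequence $T$ of $\eta_j$ consists of the Fourier coefficients of $(1-\cK)^{-1}B^{(j)}$. Hence
$$\langle x^i,(1-\cK)^{-1}B^{(j)}\rangle=-\rho^{\eta_j}(x^i)\in\mathrm{QM}.$$
The $B^{(j)}$ form a $\mathrm{QM}$-basis of $\mathrm{QM}[x]$ modulo constants, which settles the second quantity.
\end{proof}

\begin{example}
For $\theta=c_2=-\ch_2$ the proof gives
$$\Gamma_{c_2}=4(n-1)\bigl(G_2(Q)+2G_2(Q^2)+\tfrac18\bigr)+24N+2\ell N^2.$$
For $n=2$ and $\ell=0$ this yields $\int c_2s_2=-828$, in accordance with $\int_{K3^{[2]}}c_2^2=828$.
\end{example}

\appendix

\section{Two formal lemmas}

The first lemma is the usual expansion into Feynman graphs up to one loop. Let $\cF=\sum_g\hbar^{2g-2}\cF_g(a)$ be a formal series in variables $a=(a_0,a_1,\dots)$. Let $\cQ(b)$ be a function of degree at most two in dual variables $b$, without constant term. We assume that $\cQ$ is a linear combination of polynomials whose coefficients are independent formal parameters.

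\begin{lemma}\label{lem:gauss}
Let $(a,b)$ be the unique formal solution of $a=\cQ'(b)$ and $b=\cF_0'(a)$. Then the logarithm of the value of $\exp(\hbar^{-2}\cQ(\hbar^2\partial))\,e^{\cF}$ at the origin is
$$\hbar^{-2}\bigl(\cF_0(a)+\cQ(b)-a\cdot b\bigr)+\cF_1(a)-\tfrac12\log\det\bigl(1-\cQ''\cF_0''(a)\bigr)+O(\hbar^2).$$
\end{lemma}

\begin{proof}
The logarithm is a sum over connected graphs. Vertices carry derivatives of the $\cF_g$, edges carry $\cQ''$, and legs carry the linear part of $\cQ$. A graph has order $\hbar^{2h-2}$, where $h$ is its first Betti number plus the sum of the genera of its vertices.

The equations for $a$ and $b$ are the recursions for rooted trees with vertices of genus zero. A tree has one more vertex than it has edges, so counting trees with a marked vertex and subtracting those with a marked edge gives the first term.

A graph with $h=1$ is obtained by attaching rooted trees either to one vertex of genus one or to a cycle of length $k\ge1$. The first kind contributes $\cF_1(a)$, and the second contributes $\sum_k\frac1{2k}\operatorname{tr}(\cQ''\cF_0''(a))^k$.
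\end{proof}

\begin{lemma}\label{lem:zeros}
Let $d(\lambda)=\sum_{j\in\set Z}d_j\lambda^j$ with $d_j\in Q^{|j|(|j|+1)/2}\,\set C[[Q]]$. Assume that $d(Q^n)=0$ for all integers $n\ne0$. Then $d$ is the product of
$$P(\lambda):=\prod_{n\ge1}(1-\lambda Q^n)(1-\lambda^{-1}Q^n)$$
with a series that does not depend on $\lambda$.
\end{lemma}

\begin{proof}
We use the $Q$-adic absolute value on $\set C(\!(Q)\!)$. Both $d$ and $P$ converge for all $\lambda\ne0$. The zeros of $P$ are simple and are zeros of $d$. By Weierstrass division, $d/P=\sum_je_j\lambda^j$ also converges for all $\lambda\ne0$.

Let $\sigma\ge0$, and consider the Gauss norm on either of the circles $|\lambda|=|Q|^{\pm\sigma}$. We have
$$\|d\|\le\max_{j\ge0}|Q|^{j(j+1)/2-\sigma j}=\prod_{1\le n\le\sigma}|Q|^{n-\sigma}=\|P\|.$$
The Gauss norm is multiplicative, so $|e_j|\,|Q|^{\pm\sigma j}\le1$ for all $j$ and all $\sigma\ge0$. Hence $e_j=0$ for $j\ne0$.
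\end{proof}

\end{document}
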